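\documentclass{amsart}
\usepackage{amssymb, amsmath}

\renewcommand{\baselinestretch}{1.1}
\title[A bounded representation theorem for the Brauer group]{A bounded
representation theorem for the $p^n$ torsion of the Brauer group of a
ring of characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\length}{length}
\newcommand{\Brr}[1]{{}_{#1}\Br}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
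\newcommand{\Af}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\gP}{{\mathfrak P}}
\newcommand{\gQ}{{\mathfrak Q}}

\begin{document}

\begin{abstract}
For a field $K$ of characteristic $p$, Beli identified $\Brr{p^n}(K)$
with an explicit quotient $G_n(K)$ of $\Omega^1(W_n(K))$ by sending
$a\diff b$ to a symbol $((a,b))_{p^n}$.

We extend this theorem to all commutative rings $R$ of characteristic
$p$, where it becomes $G_n(R)\cong H^2(R,\mu_{p^n})$, and we bound the
number of symbols. Let $R$ be noetherian and $F$-finite, with arbitrary
singularities. If its residue fields have $p$-rank $\leq r$ and the
imperfect ones occur in height $\leq e$, then every class in
$\Brr{p^n}(R)$ is a sum of
$$r+\left\lfloor\frac e{p-1}\right\rfloor$$
symbols $((a_i,[b_i]))_{p^n}$, with the $b_i$ independent of the class
and of $n$. This number is best possible whenever $\lfloor
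e/(p-1)\rfloor\leq v_p(r!)$.
\end{abstract}

\maketitle

\section{Introduction}

Over a field $K$ of characteristic $p$, cyclic algebras of degree $p^n$
are described by Witt vectors of length $n$. For $a\in W_n(K)$ and
$b\in K^\times$, the Artin-Schreier-Witt symbol
$[a,b)_{p^n}\in\Brr{p^n}(K)$ is the class of the algebra generated by
the commuting entries of a Witt vector $z$ and an element $u$, where
$$\wp(z)=a,\qquad u^{p^n}=b,\qquad uzu^{-1}=z+1.$$
We write $F$ and $V$ for the Frobenius and Verschiebung endomorphisms of
$W_n$, we put $\wp=F-1$, and $[b]=(b,0,\ldots,0)$. A Witt vector is
tacitly truncated whenever a shorter one is called for. For instance,
$p[a,b)_{p^n}=[a,b)_{p^{n-1}}$.

In [B1] Beli introduced a symbol which is additive in both variables.
For $a\in W_n(K)$ and $b=(b_0,\ldots,b_{n-1})\in W_n(K)$ it is
$$((a,b))_{p^n}=\sum_{j\,:\,b_j\neq 0}[(F^ja)[b_j],b_j)_{p^n}.$$
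The relations that he found between these symbols can be written
without denominators, so they make sense over a ring. Throughout, $R$
denotes a commutative $\FF_p$-algebra and $\Omega^1$ denotes absolute
K\"ahler differentials.

\begin{definition}
Let $G_n(R)=\Omega^1(W_n(R))/M_n(R)$, where $M_n(R)$ is the subgroup
generated by
$$Fa\diff b-a\diff Vb\quad (a,b\in W_n(R)),\qquad
([a^pb^{p-1}]-[a])\diff [b]\quad (a,b\in R).$$
\end{definition}

If $b$ is a unit then the second element is $\wp([ab])\dlog [b]$. Thus
for a field this is the group $G_n$ of [B1], and the main theorem of
that paper, [B1, Theorem 4.10], says that $a\diff b\mapsto
((a,b))_{p^n}$ is an isomorphism $G_n(K)\to\Brr{p^n}(K)$. The case $n=1$
is due to Kato. (See [GS, Theorem 9.2.4].)

Such a presentation does not say how many symbols a class requires. For
fields there is a classical bound. If $K$ has $p$-rank $r$, that is
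$[K:K^p]=p^r$, then $r$ symbols suffice, by a theorem of Albert. (See
[CM, Proposition 3.2].) The proof uses a $p$-basis. A ring need not have
one, even locally, and at singular points the number of generators of
$\Omega^1(R)$ is not bounded in terms of the dimension and the $p$-ranks
of the residue fields $\kappa(\p)$. We show that these invariants
nevertheless control the number of symbols.

\begin{definition}
Let $r,e\geq 0$. We say that $R$ is of type $(r,e)$ if it is noetherian
and $F$-finite (i.e.\ a finite module over $R^p$), every $\kappa(\p)$,
$\p\in\Spec R$, has $p$-rank at most $r$, and $\hgt\p\leq e$ whenever
$\kappa(\p)$ is imperfect.
\end{definition}

Every $F$-finite noetherian ring has a type. One can take $e=\dim R$. If
$r\geq 1$ one can also take $e=r-1$, because the $p$-rank drops under
proper specialization [Ku]. The symbols $((a,b))_{p^n}$ over a ring are
defined in \S 3. Our main result is the following.

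\begin{theorem}\label{main}
(i) For every $R$ and every $n\geq 1$ there is an isomorphism
$$\alpha_{p^n}:G_n(R)\to H^2_{\rm fppf}(R,\mu_{p^n}),\qquad a\diff
b\mapsto ((a,b))_{p^n}.$$
Hence there is an exact sequence
$0\to\Pic(R)/p^n\to G_n(R)\to\Brr{p^n}(R)\to 0$.

(ii) Let $R$ be of type $(r,e)$ and let $m=r+\lfloor e/(p-1)\rfloor$.
There are $b_1,\ldots,b_m\in R$ such that for every $n\geq 1$ the
morphism
$$W_n(R)^m\to G_n(R),\qquad (a_1,\ldots,a_m)\mapsto\sum_{i=1}^ma_i\diff
[b_i]$$
is surjective. In particular, every class in $\Brr{p^n}(R)$ has the form
$\sum_{i=1}^m((a_i,[b_i]))_{p^n}$, and it is represented by a tensor
product of $m$ Azumaya algebras of degree $p^n$.

(iii) If $r\geq 1$ and $\lfloor e/(p-1)\rfloor\leq v_p(r!)$ then there is
a regular domain $R$ of type $(r,e)$ such that, for every $n\geq 1$, some
class in $\Brr{p^n}(R)$ is not a sum of fewer than $r+\lfloor
e/(p-1)\rfloor$ symbols $((a,b))_{p^n}$ with $a,b\in W_n(R)$.
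\end{theorem}

For a field, (i) is Beli's theorem and (ii), with $e=0$, is Albert's
bound. By (iii), Albert's bound fails over rings. The smallest example is
an affine conic over a field of characteristic $2$ and $2$-rank $1$. It
carries a class of order $2$ which requires three symbols, although two
suffice over its function field.

\begin{corollary}\label{varieties}
Let $d,n\geq 1$. If $R$ is any finitely generated algebra of dimension
$d$ over a perfect field then every class in $\Brr{p^n}(R)$ is a sum of
$d+\lfloor (d-1)/(p-1)\rfloor$ symbols. In particular, $d$ symbols
suffice if $p>d$.

Over the perfect closure of $\FF_p(x)$ there is a smooth affine variety
of dimension $d$ with a class in $\Brr{p^n}$ which requires at least
$d+v_p(d!)$ symbols. The two bounds are equal if the sum of the base $p$
digits of $d$ is less than $p$, and they always differ by at most
$\log_pd$.
\end{corollary}

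The study of these groups over rings goes back to Knus, Ojanguren and
Saltman [KOS], who proved that $\Br(R)$ is $p$-divisible and that
$\Brr p(R)$ is generated by symbols. Azumaya algebras attached to pairs
of Witt vectors appear in the appendix of [B2]. The group
$H^2(R,\mu_{p^n})$ is the top syntomic cohomology group of weight one,
and as such it has a description by de Rham-Witt forms for arbitrary
$R$. (See [AMMN] and [EM, \S 4.2].) Part (i) should therefore be seen as
a version of that description with Beli's generators and relations. We
give a direct proof of it. The main new statements are (ii) and (iii).
We know of no earlier bound of this kind for singular rings, and of no
earlier example which requires more than $r$ symbols.

From [B1] we use the following facts. (See [B1, Proposition 3.6, Lemma
4.2 and Corollary 3.9].)

\begin{proposition}\label{fields}
Let $K$ be a field of characteristic $p$.

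(i) There is a morphism $G_n(K)\to\Brr{p^n}(K)$ such that $a\diff
b\mapsto((a,b))_{p^n}$.

(ii) If $1\leq l\leq n$ then $p^{n-l}((a,b))_{p^n}=((a,b))_{p^l}$ for all
$a,b\in W_n(K)$.
\end{proposition}

We also need some cohomology. Put $H_n(R)=H^2_{\rm fppf}(R,\mu_{p^n})$.
Since $\Gm$ is smooth, the flat cohomology of $\mu_{p^n}$ is the \'etale
hypercohomology of the complex $\Gm\xrightarrow{p^n}\Gm$, placed in
degrees $0$ and $1$. In particular, it commutes with filtered colimits of
rings. By Gabber's theorem [Ga], $\Br(R)$ is the torsion subgroup of
$H^2_{\text{\'et}}(R,\Gm)$. So we have the Kummer sequence
\begin{equation}\label{kummer}
0\to\Pic(R)/p^n\to H_n(R)\to\Brr{p^n}(R)\to 0.
\end{equation}
The Brauer group of a regular domain embeds in that of its fraction field
[AG, Theorem 7.2]. Hence, if $P$ is a polynomial ring over $\FF_p$ in
finitely many variables and $K$ is its fraction field, then
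\begin{equation}\label{inj}
H_n(P)=\Brr{p^n}(P)\subseteq\Brr{p^n}(K).
\end{equation}

\begin{proposition}\label{MV}
Let $\pi:P\to R$ be a surjection of commutative $\FF_p$-algebras, and let
$\pi_1,\pi_2$ be the two projections of $P'=P\times_RP$ onto $P$. Then
the following sequence is exact:
$$H_n(P')\xrightarrow{(\pi_1,\pi_2)}H_n(P)\oplus
H_n(P)\xrightarrow{(\pi,-\pi)}H_n(R)\to 0.$$
\end{proposition}

\begin{proof}
Let $I_i=\ker\pi_i$. Then $I_1\cap I_2=0$ and $P'/(I_1+I_2)=R$. If $O$ is
a strict henselization of $P'$ at a prime, then
$$1\to O^\times\to (O/I_1O)^\times\times (O/I_2O)^\times\to
(O/(I_1+I_2)O)^\times\to 1$$
is exact, since $O$ is local and flat over $P'$. Direct images under
closed immersions are exact on \'etale sheaves. We obtain a
Mayer-Vietoris sequence, in which the term after $H_n(R)$ is
$H^3_{\rm fppf}(P',\mu_{p^n})$.

This last group vanishes for every commutative $\FF_p$-algebra $P'$. To
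see this we may assume that $P'$ is finitely generated. The two cohomology
sheaves of $\Gm\xrightarrow{p^n}\Gm$ are killed by $p^n$. On a noetherian
affine $\FF_p$-scheme such sheaves have no \'etale cohomology in degrees
$\geq 2$ [SGA4, X, Th\'eor\`eme 5.1]. So there is no hypercohomology in
degree $3$.
\end{proof}

\section{A key lemma}

We say that $b_1,\ldots,b_m$ {\em $p$-generate} a field $K$ if
$K=K^p(b_1,\ldots,b_m)$. In this section we find a small number of
elements of $R$ which $p$-generate all the residue fields at once. They
will take the place of a $p$-basis.

If $p$-generation fails at a point then all the $b_i$ are constant on an
arc of length $p$ through that point. Each $b_i$ imposes $p-1$ conditions
on such an arc, and this is the origin of the denominator $p-1$. To turn
this count into a proof we need a general position statement. The
induction in its proof is modeled on Forster's argument [Fo] for
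generators of modules. The use of $p$th powers as parameters is familiar
from Poonen's Bertini theorem [P].

For an $R$-scheme $Z$ we denote by $Z_\p$ the fibre over $\p$. By
convention, $\dim\emptyset=-\infty$.

\begin{lemma}\label{avoid}
Let $R$ be noetherian, let $e\geq 0$, and let $\Sigma$ be the set of
primes of height $\leq e$ with infinite residue field. Let $Z$ be a scheme
of finite type over the polynomial ring $R[c_1,\ldots,c_w]$ such that
$$\dim Z_\p+e-\hgt\p<w\qquad\text{for all }\p\in\Sigma.$$
Then there are $g_1,\ldots,g_w\in R$ such that the closed subscheme of $Z$
given by $c_1=g_1^p,\ldots,c_w=g_w^p$ has no point lying over $\Sigma$.
\end{lemma}

\begin{proof}
We argue by induction on $w$. If $w=0$ then the hypothesis says that
$Z_\p=\emptyset$ for $\p\in\Sigma$.

Let $w>0$. Call $\p\in\Sigma$ critical if $\dim Z_\p+e-\hgt\p=w-1$. The
set $E_i=\{\p\,:\,\dim Z_\p=i\}$ is constructible [EGA, 9.2.6.1], so it
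has finitely many minimal elements. A critical prime $\p$ lies in some
$E_i$ with $0\leq i<w$, and it is minimal there. Indeed, a prime
$\q\subsetneq\p$ belongs to $\Sigma$ and has smaller height, so $\q\in
E_i$ would contradict the hypothesis. Hence there are finitely many
critical primes $\p_1,\ldots,\p_s$. We number them so that
$\p_i\not\subseteq\p_j$ for $i<j$.

Let $\Lambda_j$ be the set of $\lambda\in\kappa(\p_j)$ such that
$c_w-\lambda^p$ vanishes on some irreducible component of $Z_{\p_j}$. Each
component contributes at most one $\lambda$, so $\Lambda_j$ is finite. We
claim that some $g\in R$ has its image in $\kappa(\p_j)$ outside
$\Lambda_j$ for every $j$. Suppose that $g$ has this property at
$\p_1,\ldots,\p_{j-1}$, and take $u\in\p_1\cdots\p_{j-1}\setminus\p_j$.
The elements $g+uv$, $v\in R$, have the same property and take infinitely
many values modulo $\p_j$. So one of them works at $\p_j$ too, and the
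claim follows.

Let $g_w$ be such an element and let $Z'\subseteq Z$ be given by
$c_w=g_w^p$. Then $\dim Z'_\p<\dim Z_\p$ for every critical $\p$. Hence
$\dim Z'_\p+e-\hgt\p<w-1$ for all $\p\in\Sigma$, and the induction
hypothesis applies to $Z'$ over $R[c_1,\ldots,c_{w-1}]$.
\end{proof}

\begin{lemma}\label{key}
If $R$ is of type $(r,e)$ and $m=r+\lfloor e/(p-1)\rfloor$ then there are
$b_1,\ldots,b_m\in R$ which $p$-generate $\kappa(\p)$ for every
$\p\in\Spec R$.
\end{lemma}

\begin{proof}
Write $R=R^p[x_1,\ldots,x_N]$.

{\em Step 1.} We cover $\Spec R$ by pieces on which $r$ of the $x_\nu$
suffice. For a prime $\q$ choose $L\subseteq\{1,\ldots,N\}$ such that the
$x_l$, $l\in L$, form a $p$-basis of $\kappa(\q)$. Then $|L|\leq r$. Each
$x_\nu$ is a polynomial in these elements with coefficients in
$\kappa(\q)^p$. So for a suitable $f\notin\q$ the ring $A=(R/\q)[1/f]$
satisfies
$$A=A^p[x_l\,:\,l\in L].$$
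By noetherian induction we can fix finitely many such pairs $(A,L)$ so
that the sets $\Spec A$ cover $\Spec R$.

{\em Step 2.} We count arcs. Take one of the pairs $(A,L)$ and an index
$l\in L$. For an $A$-algebra $C$ let $J(C)$ be the set of ring morphisms
$$\varphi:A\to C[t]/(t^p)$$
which reduce to the structure map modulo $t$ and satisfy
$\varphi(x_l)=x_l+t$. We have $\varphi(a^p)=a^p$ for all $a\in A$. Hence
$\varphi$ is determined by the coefficients of $t,\ldots,t^{p-1}$ in the
elements $\varphi(x_{l'})$, $l'\in L\setminus\{l\}$. These coefficients
are subject only to the polynomial equations which come from the relations
of $A$ over $A^p$. So $J$ is a closed subscheme of
$\Af_A^{(|L|-1)(p-1)}$.

Introduce variables $c_{i\nu j}$, where $1\leq i\leq m$, $1\leq\nu\leq N$
and $1\leq j\leq p-1$. Let $w$ be their number. Define $Z_{A,L,l}\subseteq
J\times\Af^w$ by requiring that, for every $i$, the coefficients of
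$t,\ldots,t^{p-1}$ in
$$\sum_{\nu,j}c_{i\nu j}\varphi(x_\nu)^j$$
vanish. The elements $\varphi(x_l)^j=(x_l+t)^j$, $1\leq j\leq p-1$, form a
basis of the $C$-module $(C[t]/(t^p))/C$. So these equations express the
$m(p-1)$ variables $c_{ilj}$ in terms of the others, and $Z_{A,L,l}\cong
J\times\Af^{w-m(p-1)}$.

Let $Z$ be the disjoint union of all the $Z_{A,L,l}$. It is of finite type
over $R[c_{i\nu j}]$. Since $(p-1)(m-r+1)>e$, for every prime $\p$ we have
$$\dim Z_\p\leq (r-1)(p-1)+w-m(p-1)<w-e.$$

{\em Step 3.} Let $g_{i\nu j}\in R$ be given by Lemma \ref{avoid}, and put
$$b_i=\sum_{\nu,j}g_{i\nu j}^px_\nu^j.$$
Suppose that these elements do not $p$-generate $K=\kappa(\p)$. Then $K$ is
imperfect, so it is infinite and $\hgt\p\leq e$. Thus $\p\in\Sigma$. Choose
a field $K'$ with $K^p(b_1,\ldots,b_m)\subseteq K'\subseteq K$ and
$[K:K']=p$, and a pair $(A,L)$ with $\p\in\Spec A$. For some $l\in L$ we
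have $x_l\notin K'$, so $K\cong K'[T]/(T^p-x_l^p)$. Hence there is a
morphism of $K'$-algebras $\varphi:K\to K[t]/(t^p)$ with
$\varphi(x_l)=x_l+t$. It gives a point of $J(K)$ over $\p$, and
$$\sum_{\nu,j}g_{i\nu j}^p\varphi(x_\nu)^j=\varphi(b_i)=b_i\in K.$$
We have found a point of $Z$ over $\p$ with $c_{i\nu j}=g_{i\nu j}^p$ for
all $i,\nu,j$. This contradicts the choice of the $g_{i\nu j}$.
\end{proof}

\section{The symbols $((\cdot,\cdot))_{p^n}$ over a ring}

The cyclic algebra which defines $[a[b],b)_{p^n}$ is Azumaya only where $b$
is invertible. We first extend it across $b=0$ in the universal case. Let
$P_0=\FF_p[x_0,\ldots,x_{n-1},y]$ and $x=(x_0,\ldots,x_{n-1})\in W_n(P_0)$.

\begin{lemma}\label{universal}
There is an Azumaya $P_0$-algebra $\mathcal A$ of degree $p^n$ such that
$\mathcal A[1/y]$ is the cyclic algebra which defines $[x[y],y)_{p^n}$ and
$\mathcal A/y\mathcal A$ is a matrix algebra.
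\end{lemma}

\begin{proof}
The equation $\wp(z)=x[y]$ defines a Galois $P_0$-algebra $E$ with group
$\ZZ/p^n\ZZ$. The cyclic algebra in the statement is Azumaya over
$P_0[1/y]$ and becomes a matrix algebra over $E[1/y]$. All entries of
$x[y]=(x_0y,x_1y^p,\ldots)$ are divisible by $y$, so $\Spec E/yE$ is a
disjoint union of $p^n$ copies of $\Spec P_0/(y)$. Remove all but one of
them from $\Spec E$ and call the result $Y$.

The map $Y\to\Spec P_0$ is \'etale, and it is an isomorphism over $y=0$. So
$Y$ and $\Spec P_0[1/y]$ form an elementary Nisnevich square, and
quasi-coherent algebras on them can be glued along any isomorphism over
$Y[1/y]=\Spec E[1/y]$. We glue the matrix algebra on $Y$ to the cyclic
algebra. The result is Azumaya of degree $p^n$, since this can be checked
\'etale locally.
\end{proof}

By (\ref{inj}), we may regard $[\mathcal A]$ as an element of $H_n(P_0)$, and
this element does not depend on the gluing.

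\begin{definition}
For $a\in W_n(R)$ and $c\in R$ let $\langle a,c\rangle\in H_n(R)$ be the
image of $[\mathcal A]$ under the map $P_0\to R$ given by $x\mapsto a$,
$y\mapsto c$. For $b=(b_0,\ldots,b_{n-1})\in W_n(R)$ we put
$$((a,b))_{p^n}=\sum_{j=0}^{n-1}\langle F^ja,b_j\rangle\in H_n(R).$$
We use the same notation for the image of this element in $\Brr{p^n}(R)$.
\end{definition}

{\bf Remarks.} (1) The symbols are functorial in $R$. We have $\langle
a,0\rangle=0$, because $[\mathcal A]$ maps to zero in
$H_n(P_0/(y))=\Brr{p^n}(P_0/(y))$. So over a field we recover Beli's
symbols.

(2) For $b\in R$ the Brauer class $((a,[b]))_{p^n}=\langle a,b\rangle$ is
represented by the Azumaya algebra $\mathcal A\otimes_{P_0}R$, of degree
$p^n$.

\begin{proposition}\label{alpha}
(i) There is a morphism $\alpha_{p^n}:G_n(R)\to H_n(R)$, functorial in $R$,
such that $a\diff b\mapsto ((a,b))_{p^n}$.

(ii) If $1\leq l\leq n$ then $p^{n-l}((a,b))_{p^n}=((a,b))_{p^l}$ in
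$\Br(R)$.
\end{proposition}

\begin{proof}
As a group, $\Omega^1(W_n(R))$ is generated by the elements $a\diff b$,
subject to additivity in $a$ and in $b$ and to $a\diff(bc)=ab\diff
c+ac\diff b$ [B1, Lemma 3.5]. So for (i) we must check these relations, and
those which define $M_n(R)$, on the symbols.

Each of these identities, and also the one in (ii), involves finitely many
elements of $R$, namely the entries of the Witt vectors in it. By
functoriality we may assume that these entries are the variables of a
polynomial ring over $\FF_p$. By (\ref{inj}) we may then pass to its
fraction field, where Proposition \ref{fields} applies.
\end{proof}

\section{The representation theorem}

In this section we prove parts (i) and (ii) of Theorem \ref{main}. The
passage from $p$ to $p^n$ in the next two lemmas follows [B1, \S 4].

\begin{lemma}\label{trunc}
In $G_n(R)$ we have $\diff b=0$ and $a\diff b=-b\diff a$. If $1\leq l\leq n$
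then truncation induces an isomorphism $G_n(R)/p^lG_n(R)\to G_l(R)$.
\end{lemma}

\begin{proof}
In $G_n(R)$ we have $F^ia\diff b=a\diff V^ib$ for all $i\geq 0$. Taking $a=1$
and $i=n$ gives $\diff b=0$. Then $a\diff b+b\diff a=\diff(ab)=0$.

The map $\Omega^1(W_n(R))\to\Omega^1(W_l(R))$ is surjective and sends $M_n(R)$
onto $M_l(R)$. Its kernel is the group generated by the elements $V^la\diff
b$ and $b\diff V^la$. So these elements generate the kernel of $G_n(R)\to
G_l(R)$. If $b=\sum_jV^j[b_j]$ then in $G_n(R)$ we have
$$V^la\diff b=-b\diff V^la=-F^lb\diff a=a\diff
F^lb=\sum_jF^ja\diff([b_j]^{p^l})\in p^lG_n(R).$$
Conversely, $p^lG_n(R)$ lies in the kernel because $p^lW_l(R)=0$.
\end{proof}

\begin{lemma}\label{poly}
If $P$ is a polynomial ring over $\FF_p$, in any set of variables, then
$\alpha_{p^n}:G_n(P)\to H_n(P)$ is an isomorphism.
\end{lemma}

\begin{proof}
Both sides commute with filtered colimits, so we may assume that there are
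finitely many variables. Let $K$ be the fraction field of $P$.

Let first $n=1$, and let $\gamma(a\diff b)=a^pb^{p-1}\diff b$ be the inverse
Cartier operator. On the \'etale sites of $P$ and of $K$ the map
$\Gm\xrightarrow p\Gm$ is injective, and we have Cartier's exact sequence
$$0\to\Gm/\Gm^p\xrightarrow{\dlog}\Omega^1\xrightarrow{\gamma-1}
\Omega^1/\diff\mathcal O\to 0.$$
(See [I, Chapter 0, \S 2].) The sheaves $\Omega^1$ and $\diff\mathcal O$ are
quasi-coherent, the second one via Frobenius, so they have no higher
cohomology on affine schemes. Also $M_1(P)$ is generated by the elements
$a^p\diff b=\diff(a^pb)$ and $(a^pb^{p-1}-a)\diff b$. Hence $G_1(P)$ is the
cokernel of $\gamma-1$ on global sections, and the connecting map is an
isomorphism
$$\beta:G_1(P)\to H^1_{\text{\'et}}(P,\Gm/\Gm^p)=H_1(P).$$
It is compatible with the corresponding map for $K$. For $b\in K^\times$, the
maps $1\mapsto b$ and $c\mapsto c\dlog b$ send the Artin-Schreier sequence
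$0\to\ZZ/p\ZZ\to\mathcal O\xrightarrow\wp\mathcal O\to 0$ over $K$ to
Cartier's sequence. So, up to a universal sign, $\beta(c\dlog b)$ is the cup
product of the character defined by $c$ with $b$, which is $[c,b)_p$. Taking
$c=ab$ we get $\beta=\pm\alpha_p$ over $K$. By (\ref{inj}) the same holds over
$P$.

We now use induction on $n$. Let $n\geq 2$. For $\omega\in G_n(P)$ let
$\omega_l$ be its image in $G_l(P)$. By Proposition \ref{alpha}(ii) we have
$\alpha_{p^l}(\omega_l)=p^{n-l}\alpha_{p^n}(\omega)$ in $\Br(P)$.

If $\alpha_{p^n}(\omega)=0$ then $\omega_1=0$, so $\omega=p\eta$ by Lemma
\ref{trunc}. Then $\alpha_{p^{n-1}}(\eta_{n-1})=\alpha_{p^n}(\omega)=0$, so
$\eta_{n-1}=0$. Thus $\eta\in p^{n-1}G_n(P)$ and $\omega=0$.

If $\xi\in\Brr{p^n}(P)$ then choose $\omega$ with
$\alpha_p(\omega_1)=p^{n-1}\xi$. The class $\xi-\alpha_{p^n}(\omega)$ is killed
by $p^{n-1}$. So it equals $\alpha_{p^{n-1}}(\eta_{n-1})=\alpha_{p^n}(p\eta)$
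for some $\eta\in G_n(P)$, and $\xi=\alpha_{p^n}(\omega+p\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Choose a surjection $\pi:P\to R$ from a polynomial ring over $\FF_p$, and use
the notation of Proposition \ref{MV}. Since $H_n(P)\to H_n(R)$ is surjective,
Lemma \ref{poly} shows that $\alpha_{p^n}$ is surjective for $R$. As $R$ is
arbitrary, it is also surjective for $P'$.

Let $\omega\in G_n(R)$ with $\alpha_{p^n}(\omega)=0$, and lift it to
$\tilde\omega\in G_n(P)$. By Proposition \ref{MV}, the pair
$(\alpha_{p^n}(\tilde\omega),0)$ comes from an element of $H_n(P')$, which we
write as $\alpha_{p^n}(\eta)$. By Lemma \ref{poly} we have
$\pi_1(\eta)=\tilde\omega$ and $\pi_2(\eta)=0$. Hence
$\omega=\pi\pi_1(\eta)=\pi\pi_2(\eta)=0$. So $\alpha_{p^n}$ is an isomorphism,
and the exact sequence follows from (\ref{kummer}).
\end{proof}

The elements of Lemma \ref{key} need not have differentials which generate
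$\Omega^1(R)$. The next result shows that the relations of $G_n(R)$ make up for
this.

\begin{proposition}\label{generate}
Let $R$ be noetherian and $F$-finite. If $b_1,\ldots,b_m\in R$ $p$-generate
every residue field of $R$ then the map $W_n(R)^m\to G_n(R)$,
$(a_i)\mapsto\sum_ia_i\diff[b_i]$, is surjective for every $n\geq 1$.
\end{proposition}

\begin{proof}
For a quotient ring $A$ of $R$ let $Q(A)$ be the quotient of $G_1(A)$ by the
image of $\sum_iA\diff b_i$. The cokernel of our map is killed by $p^n$, and by
Lemma \ref{trunc} its reduction modulo $p$ is $Q(R)$. So it suffices to prove
that $Q(R)=0$.

Suppose not. As $R$ is noetherian, it has a quotient $A$ such that $Q(A)\neq 0$
but $Q(A/fA)=0$ for all $f\in A\setminus\{0\}$. The group $Q(A)$ is a quotient
of the finitely generated $A$-module
$$N=\Omega^1(A)\Big/\sum_iA\diff b_i.$$

We claim that $N$ is killed by a power of some $f\in A\setminus\{0\}$. If $A$ is
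not reduced then any nonzero nilpotent will do. If $A$ is reduced and $\q$ is a
minimal prime then $A_\q$ is a residue field of $R$. It is $p$-generated by the
$b_i$, so $N_\q=0$, and some $f\notin\q$ kills $N$.

The relations of $Q(A)$ map onto those of $Q(A/fA)$. So the kernel of $Q(A)\to
Q(A/fA)$ is generated by the elements $fa\diff c$ and $c\diff f=-f\diff c$, with
$a,c\in A$. In $Q(A)$ we have $u\diff c=u^pc^{p-1}\diff c$ for all $u,c\in A$.
Applying this $k$ times we get
$$fa\diff c=f^{p^k}a^{p^k}c^{p^k-1}\diff c,$$
and the right side is zero in $N$ for large $k$. So $Q(A)$ embeds in
$Q(A/fA)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take $b_1,\ldots,b_m$ from Lemma \ref{key} and apply Proposition
\ref{generate}. The statements about $\Brr{p^n}(R)$ follow from part (i) and
Remark (2) of \S 3.
\end{proof}

\section{The lower bound}

We first show that a characteristic class obstructs any improvement of Lemma
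\ref{key}. Then we construct a Brauer class which detects this obstruction.

For a vector bundle $T$ with Chern roots $\tau_1,\ldots,\tau_r$ we define
classes $q_i(T)$, of codimension $i(p-1)$, by
$$\sum_{i\geq 0}q_i(T)=\prod_{l=1}^r(1-\tau_l^{p-1})^{-1}.$$
For a smooth variety $X$ over a field $k$ we put $q_i(X)=q_i(T_{X/k})$. Up to
sign, these are the classes which occur in Rost's degree formula. (See [M].) The
proof of Proposition \ref{obstruction} below is an infinitesimal form of the
fixed point argument behind that formula. The cyclic permutation of $X^p$ is
replaced by the translation of arcs of length $p$. For the use of infinitesimal
group actions in this context see Haution [H].

\begin{lemma}\label{length}
Let $C$ be an artinian local $\FF_p$-algebra with a derivation $D$ which does not
preserve the maximal ideal. Then $p$ divides the length of $C$.
\end{lemma}

\begin{proof}
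There is a nilpotent $z$ such that $Dz$ is a unit. After multiplying $D$ by a
unit we may assume that $Dz=1$. For $i\geq 1$, multiplication by $z$ is a
surjection $z^{i-1}C/z^iC\to z^iC/z^{i+1}C$. It is injective if $p\nmid i$.
Indeed, if $z^ic=z^{i+1}c'$ then by applying $D$ we get $iz^{i-1}c\in z^iC$. So
the quotients of the $z$-adic filtration fall into blocks of $p$ modules of equal
length.
\end{proof}

\begin{proposition}\label{obstruction}
Let $k$ be a field of finite $p$-rank $s\geq 1$ and let $U=\Spec R$ be a smooth
integral affine $k$-variety of dimension $j(p-1)$. Put $r=s+j(p-1)$ and
$m=r+j-1$, and let $b_1,\ldots,b_m\in R$. Then there is a finite set $S$ of
closed points of $U$ such that:

(i) if $x\in S$ then $b_1,\ldots,b_m$ do not $p$-generate $\kappa(x)$;

(ii) $q_j(U\setminus S)=0$ in $\CH_0(U\setminus S)/p$.
\end{proposition}

\begin{proof}
{\em Step 1.} We describe the space of arcs. Let $B$ be the $\FF_p$-algebra
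generated by elements $a^{(i)}$, with $a\in R$ and $0\leq i\leq p-1$, subject to
the relations which say that
$$R\to B[t]/(t^p),\qquad a\mapsto\sum_{i=0}^{p-1}a^{(i)}t^i$$
is a ring morphism. We grade $B$ by $\deg a^{(i)}=i$, so that $B_0=R$. Let $B_+$
be the ideal generated by the elements of positive degree. The substitution
$t\mapsto t+\varepsilon$, where $\varepsilon^2=0$, preserves the relation
$t^p=0$. By the universal property of $B$ it gives a derivation $D$ of $B$ with
$$Da^{(i)}=(i+1)a^{(i+1)}\quad (i<p-1),\qquad Da^{(p-1)}=0.$$
This derivation is not $k$-linear.

Locally on $U$, a $p$-basis of $k$ together with a system of \'etale coordinates
is a $p$-basis $y_1,\ldots,y_r$ of $R$, i.e.\
$R\cong R^p[Y_1,\ldots,Y_r]/(Y_l^p-y_l^p)$. Then $B$ is the polynomial ring over
$R$ in the $y_l^{(i)}$, $1\leq i\leq p-1$. So $J=\Spec B$ is a smooth integral
$k$-variety of dimension $(r+j)(p-1)$. The grading gives an action of $\Gm$ on
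$J$, and $B_+$ defines a section $\sigma:U\to J$. For $1\leq i\leq p-1$ the map
$\diff a\mapsto a^{(i)}$ identifies $\Omega^1(R)$ with the part of degree $i$ of
the conormal module $B_+/B_+^2$, and there are no other degrees.

Let $T$ be the dual of $\Omega^1(R)$, with Chern roots $\tau_1,\ldots,\tau_r$.
Since $\Omega^1(R)$ is an extension of $\Omega^1_{R/k}$ by a free module, we have
$q_i(T)=q_i(U)$. We work in the $\Gm$-equivariant Chow groups of [EG], with
coefficients in $\ZZ/p\ZZ$. Let $h$ be the first Chern class of the standard
character. The action on $U$ is trivial, so the equivariant Chow ring of $U$ is
$(\CH^*(U)/p)[h]$. In this ring the top Chern class of the normal bundle of
$\sigma$ is
\begin{equation}\label{euler}
\prod_{l=1}^r\prod_{i\in\FF_p^\times}(\tau_l+ih)
=\prod_{l=1}^r(\tau_l^{p-1}-h^{p-1}).
\end{equation}

{\em Step 2.} Call a subvariety $W=V(\gP)$ of $J$ {\em stable} if the prime $\gP$
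is homogeneous, $D\gP\subseteq\gP$ and $B_+\not\subseteq\gP$. We prove the
following claim.

{\em Let $W=V(\gP)$ be stable and let $f\in B_i$, with $1\leq i\leq p-1$ and
$Df\in\gP$. Then, modulo the image of $\sigma_*$, the class $h[W]$ is a linear
combination of classes of stable subvarieties of $W\cap V(f)$ of dimension $\dim
W-1$.}

Suppose first that $f\notin\gP$. Then
$$\pm ih[W]=[\operatorname{div}(f|_W)]
=\sum_\gQ\length\bigl(B_\gQ/(\gP,f)\bigr)[V(\gQ)],$$
where $\gQ$ runs over the minimal primes of $(\gP,f)$. These primes are
homogeneous. The terms with $B_+\subseteq\gQ$ lie in the image of $\sigma_*$. The
ideal $(\gP,f)$ is preserved by $D$, so $D$ acts on $B_\gQ/(\gP,f)$. By Lemma
\ref{length}, the terms with $D\gQ\not\subseteq\gQ$ vanish modulo $p$. The
remaining $V(\gQ)$ are stable. As $p\nmid i$, the claim holds in this case.

If $f\in\gP$ then $W\cap V(f)=W$. Since $B_+\not\subseteq\gP$, we can choose
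$a^{(i')}\notin\gP$ with $i'\geq 1$ as large as possible. Then $Da^{(i')}\in\gP$,
and we apply the first case to $a^{(i')}$ in place of $f$.

{\em Step 3.} Consider the sequence
$$b_1^{(p-1)},\ldots,b_1^{(1)},\ \ldots,\ b_m^{(p-1)},\ldots,b_m^{(1)},\
\underbrace{0,\ldots,0}_{p-2}.$$
It has $\nu=m(p-1)+p-2=\dim J-1$ terms, and $D$ maps each term into the ideal
generated by the preceding ones. The variety $J$ is stable. Starting from $J$ we
apply the claim to these terms in order. We find that, modulo the image of
$\sigma_*$, the class $h^\nu$ is a linear combination of finitely many stable
curves on which all the $b_l^{(i)}$ with $i\geq 1$ vanish.

Let $V(\gP)$ be one of these curves. The graded domain $B/\gP$ has dimension $1$.
It contains a nonzero homogeneous element of positive degree, which is
transcendental over the part of degree zero. So $R/(\gP\cap R)$ has dimension
$0$, and the curve lies over a closed point $x\in U$. Now $D$ induces a
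derivation $\kappa(x)\to B/\gP$. It kills every $b_l$, because
$Db_l=b_l^{(1)}\in\gP$. It is not zero, because $DR\subseteq\gP$ would give
$a^{(i)}=D^ia/i!\in\gP$ for all $a\in R$ and $1\leq i\leq p-1$, and so
$B_+\subseteq\gP$. Therefore the $b_l$ do not $p$-generate $\kappa(x)$. Let $S$ be
the set of the points $x$ obtained in this way. It satisfies (i).

{\em Step 4.} Over $U'=U\setminus S$ the curves disappear, so
$h^\nu=\sigma_*\eta$ for some $\eta\in(\CH^*(U')/p)[h]$. We apply $\sigma^*$. By
the self-intersection formula and (\ref{euler}),
$$h^\nu=\eta\prod_{l=1}^r(\tau_l^{p-1}-h^{p-1}).$$
The product is a unit in $(\CH^*(U')/p)[h,h^{-1}]$. Since $\nu=(r+j)(p-1)-1$, we
get
$$(-1)^r\eta=\sum_{i\geq 0}q_i(U')\,h^{(j-i)(p-1)-1}.$$
The left side is a polynomial in $h$, so the coefficient of $h^{-1}$ on the right
is zero. This coefficient is $q_j(U')$, which proves (ii).
\end{proof}

\begin{lemma}\label{degree}
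Let $X$ be a product of Severi-Brauer varieties of dimensions
$p^{i_1}-1,\ldots,p^{i_s}-1$, and write $\dim X=j(p-1)$. Then $v_p(\deg
q_j(X))=i_1+\cdots+i_s$.
\end{lemma}

\begin{proof}
This degree is invariant under field extension and multiplicative in products. So
we may assume that $X=\PP^{p^i-1}$. The case $i=0$ is trivial. If $i>0$ then
$j=1+p+\cdots+p^{i-1}$, and the degree is the coefficient of $H^{j(p-1)}$ in
$(1-H^{p-1})^{-p^i}$. This coefficient is
$$\binom{p^i+j-1}j=\frac{p^i}j\prod_{a=1}^{j-1}\frac{p^i+a}a.$$
It has valuation $i$, since $p\nmid j$ and $v_p(p^i+a)=v_p(a)$ for $0<a<p^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $j=\lfloor e/(p-1)\rfloor$ and $s=r-j(p-1)$. By Legendre's formula, the base
$p$ expansion writes $r$ as a sum of $r-(p-1)v_p(r!)$ powers of $p$. Replacing a
term $p^i>1$ by $p$ terms $p^{i-1}$ increases the number of terms by $p-1$. Since
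$0\leq j\leq v_p(r!)$, we have $s\geq 1$ and we can write
$$r=p^{i_1}+\cdots+p^{i_s},\qquad i_l\geq 0.$$
Put $I=i_1+\cdots+i_s$.

{\em Step 1.} We construct the class. Let $k_0$ be the perfect closure of a
rational function field in one variable over $\FF_p$. The group $k_0/\wp(k_0)$ is
infinite, so there are $z_1,\ldots,z_s\in k_0$ with linearly independent images in
it. The field $k=k_0(t_1,\ldots,t_s)$ has $p$-rank $s$. Put
$$\xi_l=[[z_l],t_l)_{p^{i_l+1}},\qquad\xi=\xi_1+\cdots+\xi_s\in\Br(k).$$
The vector $[z_l]\in W_{i_l+1}(k_0)$ defines a cyclic extension $L_l/k_0$ of degree
$p^{i_l+1}$. These extensions are linearly disjoint, because their subextensions of
degree $p$ are. So $L=L_1\otimes_{k_0}\cdots\otimes_{k_0}L_s$ is a field. The tensor
product of the cyclic algebras which define the $\xi_l$ is a central localization
of a skew polynomial ring in $s$ variables over $L$. Hence it is a domain, and so a
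division algebra. Thus $\xi$ has index $p^{I+s}$.

The class $p\xi_l$ is represented by a central simple algebra of degree $p^{i_l}$.
Let $X_l$ be its Severi-Brauer variety and let $X=X_1\times\cdots\times X_s$. Then
$\dim X=r-s=j(p-1)$, and $p\xi$ vanishes in $\Br(X)$. By Lemma \ref{degree},
\begin{equation}\label{val}
v_p(\deg q_j(X))=I.
\end{equation}

{\em Step 2.} We construct the ring. Embed $X$ in $\PP^N_k$, with coordinates
$T_0,\ldots,T_N$. Choose $w\geq 1$ with $p^w>N$, and let $U=\Spec R$ be the
complement in $X$ of the hypersurface
$$\sum_{a=0}^Nt_1^aT_a^{p^{I+w}}=0.$$
The element $\theta=t_1^{1/p^{I+w}}$ has degree $p^{I+w}$ over $k$. At a closed point
$x$ of $X\setminus U$ we have $\sum_a\theta^aT_a(x)=0$. So
$[\kappa(x)(\theta):\kappa(x)]$ is a power of $p$ which is at most $N$, and hence it
divides $p^{w-1}$. Since $p^{I+w}$ divides $[\kappa(x)(\theta):k]$, we get
\begin{equation}\label{boundary}
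p^{I+1}\mid [\kappa(x):k]\qquad\text{for every closed point }x\in X\setminus U.
\end{equation}
By (\ref{val}) and (\ref{boundary}), $U$ is not empty. So $R$ is a regular domain of
dimension $j(p-1)\leq e$, and its residue fields have $p$-rank at most $s+j(p-1)=r$.
Thus $R$ is of type $(r,e)$, and $\xi_R\in\Brr p(R)$.

{\em Step 3.} We treat $n=1$. Suppose that $\xi_R$ is a sum of fewer than $r+j$
symbols. After adding zero symbols we have
$$\xi_R=\sum_{i=1}^m((a_i,b_i))_p,\qquad m=r+j-1,\quad a_i,b_i\in R.$$
Let $S$ be the set given by Proposition \ref{obstruction} for these $b_i$.

Let $x$ be a closed point of $U$, and put $K=\kappa(x)$ and
$K'=K(b_1^{1/p},\ldots,b_m^{1/p})$. Over $K$ the symbol $((a_i,b_i))_p$ is either zero
or $[a_ib_i,b_i)_p$. So $K'$ splits $\xi$, and $p^{I+s}$ divides $[K':k]$. The field
$K$ has $p$-rank $s$, so $[K':K]=[K^p(b_1,\ldots,b_m):K^p]$ divides $p^s$. If $x\in S$
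then it divides $p^{s-1}$. Therefore $p^I$ divides $[K:k]$ in all cases, and $p^{I+1}$
divides $[K:k]$ if $x\in S$.

Together with (\ref{boundary}), this shows that all closed points of $X$ have degree
divisible by $p^I$, and that those in $S\cup(X\setminus U)$ have degree divisible by
$p^{I+1}$. By Proposition \ref{obstruction}(ii) and the localization sequence, in
$\CH_0(X)$ we have $q_j(X)=p\zeta+\zeta'$, where $\zeta'$ is supported on
$S\cup(X\setminus U)$. So $p^{I+1}$ divides $\deg q_j(X)$, which contradicts
(\ref{val}).

{\em Step 4.} Let $n$ be arbitrary. By part (i), $\xi_R$ is a finite sum
$\sum_i((a_i,b_i))_p$. Put $\xi'=\sum_i(([a_i],[b_i]))_{p^n}\in\Brr{p^n}(R)$. By
Proposition \ref{alpha}(ii) we have $p^{n-1}\xi'=\xi_R$. By the same proposition, if
$\xi'$ were a sum of fewer than $r+j$ symbols $((\cdot,\cdot))_{p^n}$ then $\xi_R$
would be a sum of fewer than $r+j$ symbols $((\cdot,\cdot))_p$. This is excluded by
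Step 3.
\end{proof}

\begin{proof}[Proof of Corollary \ref{varieties}]
For a finitely generated algebra over a perfect field, the $p$-rank of a residue field
equals its transcendence degree. So in dimension $d$ the algebra is of type
$(d,d-1)$, and the upper bound is Theorem \ref{main}(ii).

For the lower bound take $r=d$ and $e=(p-1)v_p(d!)$ in the preceding proof. The
variety $U$ is the generic fibre of a smooth integral affine scheme over an affine
open subset of $\Af^s_{k_0}$. So $R$ is a filtered union of smooth finitely generated
$k_0$-domains of dimension $d$. One of them, say $R_0$, contains all the $a_i,b_i$ of
Step 4. The class $\sum_i(([a_i],[b_i]))_{p^n}\in\Brr{p^n}(R_0)$ maps to $\xi'$, so it
requires at least $d+v_p(d!)$ symbols.

Here $s=d-(p-1)v_p(d!)$ is the sum of the digits of $d$. The difference of the two
bounds is $\lfloor (s-1)/(p-1)\rfloor$. It is zero if $s<p$, and it is at most
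$\log_pd$ because $s\leq (p-1)(\lfloor\log_pd\rfloor+1)$.
\end{proof}

{\bf Remark.} Let $r\geq 1$, and recall that one may assume $e\leq r-1$. If the sum of
the base $p$ digits of $r$ is less than $p$, for instance if $r$ is a power of $p$, then
Theorem \ref{main} gives the exact maximal number of symbols for all such $e$. In the
remaining range, where $\lfloor e/(p-1)\rfloor>v_p(r!)$, we have only shown that this
maximum lies between $r+v_p(r!)$ and $r+\lfloor e/(p-1)\rfloor$. We also make no claim
of sharpness for varieties over an algebraically closed field.
\bigskip

{\bf References}
\smallskip

[AG] M. Auslander, O. Goldman, ``The Brauer group of a commutative ring'', Trans. Amer.
Math. Soc. 97 (1960), 367--409.

[AMMN] B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, ``On the Beilinson fiber
square'', Duke Math. J. 171 (2022).

[B1] C.-N. Beli, ``A representation theorem for the $p^n$ torsion of the Brauer group
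in characteristic $p$'', arXiv:1711.00980.

[B2] C.-N. Beli, ``Analogues of the $p^n$th Hilbert symbol in characteristic $p$
(updated)'', arXiv:1707.00689.

[CM] A. Chapman, K. McKinnie, ``Essential dimension, symbol length and $p$-rank'',
arXiv:1908.08844.

[EG] D. Edidin, W. Graham, ``Equivariant intersection theory'', Invent. Math. 131
(1998), 595--634.

[EGA] A. Grothendieck, ``\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme
partie'', Publ. Math. IH\'ES 28 (1966).

[EM] E. Elmanto, M. Morrow, ``Motivic cohomology of equicharacteristic schemes'',
arXiv:2309.08463.

[Fo] O. Forster, ``\"Uber die Anzahl der Erzeugenden eines Ideals in einem
Noetherschen Ring'', Math. Z. 84 (1964), 80--87.

[Ga] O. Gabber, ``Some theorems on Azumaya algebras'', in Lecture Notes in Math. 844,
Springer (1981), 129--209.

[GS] P. Gille, T. Szamuely, ``Central simple algebras and Galois cohomology'', second
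edition, Cambridge University Press (2017).

[H] O. Haution, ``Diagonalisable $p$-groups cannot fix exactly one point on projective
varieties'', arXiv:1612.07663.

[I] L. Illusie, ``Complexe de de Rham-Witt et cohomologie cristalline'', Ann. Sci.
\'Ecole Norm. Sup. 12 (1979), 501--661.

[KOS] M.-A. Knus, M. Ojanguren, D. J. Saltman, ``On Brauer groups in characteristic
$p$'', in Lecture Notes in Math. 549, Springer (1976), 25--49.

[Ku] E. Kunz, ``On Noetherian rings of characteristic $p$'', Amer. J. Math. 98 (1976),
999--1013.

[M] A. Merkurjev, ``Steenrod operations and degree formulas'', J. Reine Angew. Math.
565 (2003), 13--26.

[P] B. Poonen, ``Bertini theorems over finite fields'', Ann. of Math. 160 (2004),
1099--1127.

[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, ``Th\'eorie des topos et cohomologie
\'etale des sch\'emas'', Tome 3, Lecture Notes in Math. 305, Springer (1973).

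\end{document}
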